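\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}

\begin{document}

\title[Steady Ricci solitons with linear curvature decay]{An elementary proof of the classification of steady Ricci solitons with linear curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C25; Secondary: 53E20}
\keywords{Ricci flow, steady Ricci solitons, curvature decay}

\begin{abstract}
We give a short proof of the theorem of Deng and Zhu on steady Ricci solitons with nonnegative sectional curvature and linear curvature decay. The lower bound of the scalar curvature comes from an integration by parts and a Harnack inequality. No derivative estimates, limits of manifolds or almost flat manifolds are needed. The argument also gives the optimal constant in their gap theorem.
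\end{abstract}

\maketitle

\section{Introduction}

Brendle \cite{Br} confirmed Perelman's conjecture \cite{Pe} that the Bryant soliton is the only non-flat, $\kappa$-noncollapsed steady gradient Ricci soliton in dimension three. A basic ingredient of his proof is that the scalar curvature $R$ is comparable to $\rho^{-1}$, where $\rho$ is the distance from a fixed point $x_0$. Without noncollapsing, one may ask what follows from the upper bound alone,
\begin{align}\label{decay}
R(x)\le \frac{C}{\rho(x)},\quad\forall~\rho(x)\ge r_0.
\end{align}
Deng and Zhu \cite[Theorem 1.1]{DZ2} answered this as follows. All solitons in this paper are complete, connected and gradient.

\begin{theo}\label{main}
Suppose that a steady Ricci soliton $(M^n,g,f)$ has nonnegative sectional curvature and that (\ref{decay}) holds for some $C,r_0>0$. Then its universal cover $(\widetilde M,\widetilde g)$ is isometric to one of the following spaces:

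(i) the flat $\mathbb R^n$;

(ii) the product of a cigar soliton and the flat $\mathbb R^{n-2}$;

(iii) the product of a steady Ricci soliton $(N^k,g_N)$, $k\ge3$, and the flat $\mathbb R^{n-k}$, where $N$ has nonnegative sectional curvature and positive Ricci curvature, and for some $C_1>0$,
\begin{align}\label{exact}
\frac{C_1^{-1}}{\rho_N(x)}\le R_N(x)\le \frac{C_1}{\rho_N(x)},\quad\forall~\rho_N(x)\gg1.
\end{align}
Here $\rho_N$ is the distance from a fixed point of $N$.
\end{theo}

The difficulty lies in the lower bound in (\ref{exact}). The proof in \cite{DZ2} uses Shi's derivative estimates, a bound for the intrinsic diameter of the level sets of $f$, local limits of rescaled Ricci flows, a Gromov--Hausdorff limit of level sets, and Gromov's theorem on almost flat manifolds \cite{G}. Chan and Zhu \cite{CZ} later proved a dichotomy between linear and exponential decay under weaker curvature assumptions. They replace Gromov's theorem by a parabolic maximum principle along the level sets, but they keep the derivative estimates, the intrinsic diameter bound and the local limits. For noncollapsed solitons, linear lower bounds are also given in \cite{DZ1,CCMZ}.

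The purpose of this paper is to prove Theorem \ref{main} with none of these tools. Once the Euclidean factor is split off, the lower bound needs only the divergence theorem and the variation formulas for arc length. The same computation yields a sharp gap theorem.

\begin{theo}\label{gap}
Suppose that a steady Ricci soliton $(M^n,g,f)$ has nonnegative sectional curvature and $\sup_MR=1$. If (\ref{decay}) holds with a constant $C<1$, then $(\widetilde M,\widetilde g)$ is the product of a cigar soliton and the flat $\mathbb R^{n-2}$.
\end{theo}

This was proved for $\rho R\to0$ by Munteanu, Sung and Wang \cite{MSW}, and for a small constant $C=\varepsilon(n)$ in \cite[Theorem 1.3]{DZ2}; see also \cite{Ch1}. The threshold $1$ is optimal for every $n\ge3$. Indeed, $\rho R\to1$ on the normalized three-dimensional Bryant soliton (cf. \cite{Br}), and hence on its product with a flat torus.

Let us explain the idea of the proof. On the factor $N$ we have
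$$
{\rm div}(\nabla R+R\nabla f)=R^2-2|\Ric|^2,
$$
and the right-hand side is positive when $k\ge3$. We integrate this identity over $\{f\le r\}$ against the two functions $1$ and $r-f$. Comparing the results shows that $R\ge(1-o(1))/r$ at some point of \emph{every} level set $\{f=r\}$ (Proposition \ref{level}). This is the new step, and it replaces both the topological argument of \cite{DZ2} and the maximum principle of \cite{CZ}. A Harnack inequality then carries the bound from one point to all points.

The other ingredients are known, and we include their short proofs. Integration by parts has been used before to recognize the cigar. The closest results are those of Deruelle \cite{De} and of Catino, Mastrolia and Monticelli \cite{CMM} under integral conditions on $R$, and the K\"ahler version of Chan \cite{Ch2}. The Harnack inequality is Hamilton's \cite{H1}. Ma and Zhang \cite[Lemma 5.1]{MZ} observed that it holds on any steady soliton with $\Ric\ge0$, and it was applied to lower bounds of $R$ in the noncollapsed case in \cite{DZ1,CCMZ}. The diameter bound follows from the distance distortion estimate of Hamilton \cite{H2} and Perelman \cite[Lemma 8.3]{Pe}. Deng and Zhu apply that estimate inside the level sets, which requires derivatives of the curvature. For the Harnack inequality the ambient distance suffices.

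Section 2 reduces the problem to solitons with positive Ricci curvature. Section 3 contains the curvature estimate on level sets, and Section 4 the diameter estimate. Theorems \ref{main} and \ref{gap} are proved in Sections 5 and 6.

\section{Preliminaries and splitting}

We write the soliton equation as $\Ric={\rm Hess}\,f$ and set $\Delta_f=\Delta+\nabla_{\nabla f}$. Let $\{e_i\}$ be an orthonormal eigenbasis of $\Ric$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We use the standard identities (cf. \cite{H2,PW})
\begin{gather}
\Delta f=R,\qquad \nabla R=-2\Ric(\nabla f),\qquad R+|\nabla f|^2={\rm const},\label{id1}\\
\Delta_fR=-2|\Ric|^2,\qquad (\Delta_f\Ric)(v,v)=-2\sum_i\lambda_i\,\Rm(v,e_i,e_i,v),\label{id2}
\end{gather}
where $\Rm(v,w,w,v)$ is the sectional curvature for orthonormal $v,w$.

The following splitting is well known; see \cite[Theorem 1.1]{GLX} and \cite[Lemma 3.2]{PW}.

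\begin{lem}\label{split}
If a non-flat steady Ricci soliton $(M^n,g,f)$ has nonnegative sectional curvature, then $\widetilde M=N^k\times\mathbb R^{n-k}$, where $k\ge2$ and $(N,g_N,f_N)$ is a steady Ricci soliton with nonnegative sectional curvature and positive Ricci curvature.
\end{lem}

\begin{proof}
By (\ref{id2}), $\Delta_f\Ric\le0$. Let $\sigma_j=\lambda_1+\cdots+\lambda_j\ge0$. Given a point $p$, extend $e_1,\dots,e_j$ by parallel transport along geodesics from $p$. Then $u=\sum_{i\le j}\Ric(e_i,e_i)$ satisfies $u\ge\sigma_j$ near $p$, $u(p)=\sigma_j(p)$ and $\Delta_fu(p)\le0$. Thus $\Delta_f\sigma_j\le0$ in the barrier sense. By the strong maximum principle \cite{Ca}, $\sigma_j$ is either everywhere positive or identically zero. Hence $\Ric$ has constant rank $k$.

For a local section $V$ of $\ker\Ric$ we have $(\nabla_i\Ric)(V,\cdot)=-\Ric(\nabla_iV,\cdot)$, so
$$
0=\Delta_f\big(\Ric(V,V)\big)=(\Delta_f\Ric)(V,V)-2\sum_i\Ric(\nabla_iV,\nabla_iV).
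$$
It follows that $\nabla_iV\in\ker\Ric$, that is, $\ker\Ric$ is parallel. By de Rham's theorem, $\widetilde M=N^k\times E$ with $\Ric_N>0$ and $\Ric_E=0$. Since the sectional curvature is nonnegative, $E=\mathbb R^{n-k}$. Since $M$ is not flat, $k\ge2$. For $f_N$ we take the restriction of the lift of $f$ to the totally geodesic submanifold $N\times\{0\}$.
\end{proof}

Next we transfer the decay from $M$ to $N$. Let $\pi:\widetilde M\to M$ be the covering map, and write $\bar y=\pi(y,0)$ for $y\in N$. Note that $R_N(y)=R(\bar y)$.

\begin{lem}\label{transfer}
In Lemma \ref{split}, assume also (\ref{decay}). Then $f_N$ has a unique critical point $o$, and $R_N(o)=\sup_MR$. Moreover, with $\rho_N=d_N(o,\cdot)$, there is a constant $b$ such that
\begin{align}\label{rho}
\rho(\bar y)\ge\rho_N(y)-b,\quad\forall~y\in N.
\end{align}
In particular, $\rho_NR_N$ is bounded on $N$.
\end{lem}

\begin{proof}
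By (\ref{decay}), the set $Z\subset M$ where $R$ attains its supremum is not empty. So $R_N$ has a maximum point $o$. By (\ref{id1}) and $\Ric_N>0$, every maximum point of $R_N$ is a critical point of $f_N$. The strictly convex function $f_N$ has at most one critical point. Hence $\pi^{-1}(Z)=\{o\}\times\mathbb R^{n-k}$, and
$$
\rho_N(y)=d_{\widetilde M}\big((y,0),\pi^{-1}(Z)\big)=d_M(\bar y,Z)\le\rho(\bar y)+d_M(x_0,Z).
$$
This is (\ref{rho}). The last assertion follows from (\ref{rho}) and (\ref{decay}).
\end{proof}

Until the end of the proof of Proposition \ref{lower}, we work on $N$ and drop the subscript. After scaling $g$ and adding a constant to $f$, the situation is as follows.

\medskip
\noindent$(*)$\ \ \emph{$(N^k,g,f)$ is a steady Ricci soliton with nonnegative sectional curvature and $\Ric>0$. At a point $o$ we have $\nabla f(o)=0$, $f(o)=0$ and $R(o)=1$.}
\medskip

Then $R+|\nabla f|^2=1$, so $f$ is $1$-Lipschitz. Along a unit speed geodesic $\gamma$ from $o$, the derivative $(f\circ\gamma)'$ vanishes at $0$ and is strictly increasing. By compactness, $(f\circ\gamma)'(1)\ge c$ for some $c>0$ independent of $\gamma$. Therefore $f\ge0$ and
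\begin{align}\label{growth}
c(\rho-1)\le f\le\rho,\quad{\rm where}~\rho=d(o,\cdot).
\end{align}
In particular, for each $r>0$, the set $D_r=\{f\le r\}$ is a compact domain with smooth non-empty boundary $\Sigma_r=\{f=r\}$.

Finally, $R-2\lambda_i$ is the sum of $\Rm(e_j,e_l,e_l,e_j)$ over all $j,l\neq i$. Hence
\begin{align}\label{pinch}
0<\Ric\le\frac R2\,g.
\end{align}

\section{Curvature estimate on level sets}

The estimate of this section requires no rate of decay.

\begin{prop}\label{level}
Assume $(*)$, $k\ge3$ and $R\to0$ at infinity. Then $m(r)=\max_{\Sigma_r}R$ satisfies
$$
\liminf_{r\to\infty}\,r\,m(r)\ge1.
$$
\end{prop}

\begin{proof}
Let $Y=\nabla R+R\nabla f$ and $Q={\rm div}\,Y$. By (\ref{id1}) and (\ref{id2}),
$$
Q=R^2-2|\Ric|^2=\sum_{i=1}^k\lambda_i(R-2\lambda_i).
$$
Every term is nonnegative by (\ref{pinch}), and the first is positive because $0<\lambda_1\le R/3$. So $Q>0$.

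The outer normal of $\Sigma_r$ is $\nu=\nabla f/|\nabla f|$, and $\langle\nabla R,\nu\rangle\le0$ by (\ref{id1}). The divergence theorem gives
\begin{align}\label{first}
\int_{D_r}Q=\int_{\Sigma_r}\langle Y,\nu\rangle\le m(r)\int_{\Sigma_r}|\nabla f|=m(r)\int_{D_r}R.
\end{align}
On the other hand, $r-f$ vanishes on $\Sigma_r$ and $|\nabla f|^2=1-R$. Integrating by parts twice, we get
\begin{align}
r\int_{D_r}Q\ge\int_{D_r}(r-f)\,{\rm div}\,Y
&=\int_{D_r}\langle\nabla R,\nabla f\rangle+\int_{D_r}R(1-R)\notag\\
&=\int_{\Sigma_r}R|\nabla f|+\int_{D_r}(R-2R^2).\label{second}
\end{align}
We discard the positive boundary term and combine (\ref{first}) with (\ref{second}). This yields
\begin{align}\label{ratio}
r\,m(r)\ge1-2\,\frac{\int_{D_r}R^2}{\int_{D_r}R}.
\end{align}

The left-hand side of (\ref{first}) is positive and increasing in $r$, while $m(r)\to0$. Hence $\int_{D_r}R\to\infty$. For any $\delta>0$, the set $\{R\ge\delta\}$ is compact, so $\int_{D_r}R^2\le C_\delta+\delta\int_{D_r}R$ with $C_\delta$ independent of $r$. Thus the quotient in (\ref{ratio}) tends to zero.
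\end{proof}

\section{Diameter estimate}

In this section we assume $(*)$ and
\begin{align}\label{fR}
fR\le A\quad{\rm on}~N
\end{align}
for some constant $A>0$. Let $\psi_t$ be the flow of $\nabla f$, which exists for all $t\in\mathbb R$ because $|\nabla f|\le1$. Put $a=2A$ and
$$
S_t=\psi_t(\Sigma_a),\quad t\ge0.
$$
On $\{f\ge a\}$ we have $\frac12\le|\nabla f|^2\le1$. Hence the sets $S_t$ cover $\{f\ge a\}$, and
\begin{align}\label{St}
a+\frac t2\le f\le a+t\quad{\rm on}~S_t.
\end{align}

\begin{lem}\label{diam}
There is a constant $B$ such that the distance $d$ of $N$ satisfies
$$
d(x,y)\le B\sqrt t,\quad\forall~x,y\in S_t,~t\ge16.
$$
\end{lem}

\begin{proof}
Fix distinct points $p,q\in\Sigma_a$ and let $\ell(t)=d(\psi_tp,\psi_tq)$. For a given $t\ge16$, let $\gamma:[0,\ell]\to N$ be a unit speed minimal geodesic from $\psi_tp$ to $\psi_tq$. Since $\ell(t+h)$ is at most the length of $\psi_h\circ\gamma$, the upper right derivative of $\ell$ satisfies
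$$
D^+\ell(t)\le\int_0^\ell{\rm Hess}\,f(\gamma',\gamma')\,ds=\int_0^\ell\Ric(\gamma',\gamma')\,ds.
$$

Let $\eta(s)=\min\{1,s/\sqrt t,(\ell-s)/\sqrt t\}$ and $I=\{\eta<1\}$, so that $|I|\le2\sqrt t$. For $s\in I$, the point $\gamma(s)$ is within distance $\sqrt t$ of $S_t$. Thus $f(\gamma(s))\ge t/2-\sqrt t\ge t/4$ by (\ref{St}), and $\Ric(\gamma',\gamma')\le2A/t$ by (\ref{pinch}) and (\ref{fR}). The second variation formula gives $\int\eta^2\Ric(\gamma',\gamma')\le(k-1)\int(\eta')^2$. Consequently,
$$
D^+\ell(t)\le\int_I\Big((k-1)(\eta')^2+(1-\eta^2)\Ric(\gamma',\gamma')\Big)ds\le\frac{2(k-1+2A)}{\sqrt t}.
$$
Integrating from $16$ to $t$, we obtain $\ell(t)\le\ell(16)+4(k-1+2A)\sqrt t$. The lemma follows, since $S_{16}$ is compact.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to turn Proposition \ref{level} into a pointwise bound.

\begin{prop}\label{lower}
Assume $(*)$, (\ref{fR}) and $k\ge3$. Then there is $c_0>0$ such that $R\ge c_0/\rho$ outside a compact set.
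\end{prop}

We need the integrated Harnack inequality. On a soliton it has a direct proof.

\begin{lem}\label{harnack}
Assume $(*)$. For all $x,y\in N$ and $T>0$,
$$
R(\psi_{-T}x)\ge R(y)\exp\Big(-\frac{d(x,y)^2}{4T}\Big).
$$
\end{lem}

\begin{proof}
By (\ref{id1}) and (\ref{pinch}),
$$
|\nabla R|^2=4|\Ric(\nabla f)|^2\le2R\,\Ric(\nabla f,\nabla f)=-R\langle\nabla R,\nabla f\rangle.
$$
So $u=\log R$ satisfies $-\langle\nabla u,\nabla f\rangle\ge|\nabla u|^2$.

Let $\gamma:[0,T]\to N$ be a minimal geodesic from $y$ to $x$, and put $\beta(t)=\psi_{-t}(\gamma(t))$. Then $\beta'=-\nabla f+V$ with $V=d\psi_{-t}(\gamma')$. Since $\partial_t(\psi_t^*g)=2\psi_t^*\Ric\ge0$, the maps $\psi_{-t}$ do not increase lengths for $t\ge0$. Thus $|V|\le d(x,y)/T$, and
$$
(u\circ\beta)'\ge|\nabla u|^2-|\nabla u||V|\ge-\frac{|V|^2}4\ge-\frac{d(x,y)^2}{4T^2}.
$$
Integrating over $[0,T]$ proves the lemma.
\end{proof}

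\begin{proof}[Proof of Proposition \ref{lower}]
Let $p$ be a point with $f(p)$ large. By (\ref{St}), $p\in S_t$ for some $t$ with $f(p)-a\le t\le2f(p)$. By (\ref{growth}) and (\ref{fR}), $R\to0$ at infinity. So Proposition \ref{level} provides a point $z\in\Sigma_{a+2t}$ with
$$
R(z)\ge\frac1{2(a+2t)}\ge\frac1{10f(p)}.
$$
Again by (\ref{St}), $z\in S_s$ for some $s\ge2t$. Let $y=\psi_{2t-s}(z)\in S_{2t}$. Since $R$ is nonincreasing along the flow of $\nabla f$, we have $R(y)\ge R(z)$.

The point $x=\psi_t(p)$ also lies in $S_{2t}$, so $d(x,y)^2\le2B^2t$ by Lemma \ref{diam}. Now Lemma \ref{harnack} with $T=t$ gives
$$
R(p)\ge e^{-B^2/2}R(y)\ge\frac{e^{-B^2/2}}{10f(p)}\ge\frac{e^{-B^2/2}}{10\rho(p)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is flat, then (i) holds. Otherwise, $\widetilde M=N^k\times\mathbb R^{n-k}$ as in Lemma \ref{split}. By Lemma \ref{transfer}, $N$ satisfies $(*)$ after normalization, and $\rho_NR_N$ is bounded. This gives the upper bound in (\ref{exact}) and, by (\ref{growth}), also (\ref{fR}).

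If $k=2$, we use Hamilton's classical result that a complete two-dimensional steady soliton whose curvature is positive and attains its maximum is a cigar, up to scaling \cite[Section 26]{H2}. So (ii) holds. If $k\ge3$, Proposition \ref{lower} gives the lower bound in (\ref{exact}), and (iii) holds.
\end{proof}

\section{Proof of Theorem \ref{gap}}

\begin{proof}[Proof of Theorem \ref{gap}]
As $M$ is not flat, it suffices to exclude $k\ge3$ in the proof above. By Lemma \ref{transfer}, $R_N(o)=\sup_MR=1$, so $N$ satisfies $(*)$ without rescaling. Suppose that $k\ge3$, and choose $z_r\in\Sigma_r\subset N$ with $R_N(z_r)=m(r)$. By (\ref{rho}) and (\ref{growth}), $\rho(\bar z_r)\ge r-b$. Hence (\ref{decay}) gives
$$
C\ge\rho(\bar z_r)R(\bar z_r)\ge(r-b)\,m(r),\quad\forall~r\gg1.
$$
Letting $r\to\infty$, we get $C\ge1$ from Proposition \ref{level}. This contradicts the assumption.
\end{proof}

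\begin{thebibliography}{99}
\small

\bibitem{Br} Brendle, S., \textit{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math., \textbf{194} (2013), 731--764.

\bibitem{Ca} Calabi, E., \textit{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J., \textbf{25} (1958), 45--56.

\bibitem{CMM} Catino, G., Mastrolia, P. and Monticelli, D.D., \textit{Classification of expanding and steady Ricci solitons with integral curvature decay}, Geom. Topol., \textbf{20} (2016), 2665--2685.

\bibitem{Ch1} Chan, P.-Y., \textit{Curvature estimates for steady Ricci solitons}, arXiv:1908.10456.

\bibitem{Ch2} Chan, P.-Y., \textit{Gradient steady K\"ahler Ricci solitons with non-negative Ricci curvature and integrable scalar curvature}, arXiv:1908.10445.

\bibitem{CCMZ} Chan, P.-Y., Chow, B., Ma, Z. and Zhang, Y., \textit{Lower bounds for the scalar curvatures of Ricci flow singularity models}, arXiv:2208.13206.

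\bibitem{CZ} Chan, P.-Y. and Zhu, B., \textit{On a dichotomy of the curvature decay of steady Ricci soliton}, arXiv:2108.05477.

\bibitem{DZ1} Deng, Y.X. and Zhu, X.H., \textit{Asymptotic behavior of positively curved steady Ricci solitons}, Trans. Amer. Math. Soc., \textbf{370} (2018), 2855--2877.

\bibitem{DZ2} Deng, Y.X. and Zhu, X.H., \textit{Classification of gradient steady Ricci solitons with linear curvature decay}, arXiv:1809.08502.

\bibitem{De} Deruelle, A., \textit{Steady gradient Ricci soliton with curvature in $L^1$}, Comm. Anal. Geom., \textbf{20} (2012), 31--53.

\bibitem{G} Gromov, M., \textit{Almost flat manifolds}, J. Diff. Geom., \textbf{13} (1978), 231--241.

\bibitem{GLX} Guan, P.F., Lu, P. and Xu, Y.Y., \textit{A rigidity theorem for codimension one shrinking gradient Ricci solitons in $\mathbb R^{n+1}$}, Calc. Var. Partial Differential Equations, \textbf{54} (2015), 4019--4036.

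\bibitem{H1} Hamilton, R.S., \textit{The Harnack estimate for the Ricci flow}, J. Diff. Geom., \textbf{37} (1993), 225--243.

\bibitem{H2} Hamilton, R.S., \textit{The formation of singularities in the Ricci flow}, Surveys in Diff. Geom., \textbf{2} (1995), 7--136.

\bibitem{MZ} Ma, Z. and Zhang, Y., \textit{Perelman's entropy on ancient Ricci flows}, arXiv:2101.01233.

\bibitem{MSW} Munteanu, O., Sung, C.-J.A. and Wang, J., \textit{Poisson equation on complete manifolds}, arXiv:1701.02865.

\bibitem{Pe} Perelman, G., \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{PW} Petersen, P. and Wylie, W., \textit{On the classification of gradient Ricci solitons}, Geom. Topol., \textbf{14} (2010), 2277--2300.

\end{thebibliography}

\end{document}
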